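\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\V}{\mathcal{V}}

\title{\textbf{A Short Proof of the Tomboulis-Yaffe Inequality for General Classical Spin Systems, with an Extension to Lattice Gauge Theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kanazawa's inequality, which bounds the two-point function of a classical spin system with a compact symmetry group by its sensitivity to twisted boundary conditions. The sensitivity is the squared distance from the partition function of half the lattice to its group average. The inequality then follows from a difference of two squares, with an improved and optimal constant. The same idea bounds Wilson loops in every representation. It yields the published $SU(N)$ inequality under a condition on the dimension of the representation, which holds for any fixed loop on a large enough lattice. A solvable model shows that this condition cannot be relaxed for general gauge groups.
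\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the Tomboulis-Yaffe (TY) inequality in the general form obtained by Kanazawa \cite{K}. We begin by recalling where the inequality comes from.

The phase of a lattice system can be probed by forcing a defect into it and measuring the cost in free energy. For the Ising model the defect is a domain wall, whose tension was computed by Onsager \cite{O}. In lattice gauge theory (LGT) it is a center vortex, and 't~Hooft \cite{tH} proposed that confinement is signalled by a vortex whose cost vanishes rapidly as the box grows. Both defects are produced by twisting the boundary conditions \cite{GJK}.

Reflection positivity turns this criterion into an inequality. Borgs and Seiler \cite{BS} compared Polyakov loop correlations with the electric flux free energy, and deduced that 't~Hooft's string tension is at most Wilson's. Tomboulis and Yaffe \cite{TY} bounded the $SU(2)$ Wilson loop in a finite box; see \cite{KT} for a later derivation and \cite{Ko} for the $SU(2)$ principal chiral model. Kanazawa stated an $SU(N)$ version \cite[Theorem 2]{K} and generalized it to all nearest-neighbor spin systems with a compact symmetry group, whether or not the group has a center \cite[Theorem 5]{K}. The latter is the main theorem that we reprove.

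The proof in \cite{K} first develops an algebra of wall operators and their Peter-Weyl transforms. It then splits the correlation function into two terms and carries a wall operator through every reflection. The second term needs a further argument in which the wall is moved across a spin. We need none of these steps. We double the distance between the spins with no wall present, until they sit at opposite ends of the lattice. There the twist acts on the boundary values of a single function, and one more Schwarz inequality finishes the proof.

The tools are old. Doubling by reflection is used in \cite{TY,KT,K}; see \cite{B} for the general method. Treating electric flux as a projection goes back to \cite{tH}. The closest precedent for our order of steps is the passage through Polyakov loops in \cite{BS} (Lemma II.8 there, which we cite after \cite{K}). The difference of squares is the usual way of comparing expectations by the Hellinger distance \cite{S}. Our contribution is to combine these into a direct proof. No result of the cited papers is assumed.

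Section 2 proves the spin inequality at full strength. Section 3 treats LGT, where we recover Theorem 2 of \cite{K} only under a condition on the dimension of the representation. We also show that the argument for that theorem in \cite{K} has a gap, and that no argument valid for all gauge groups can weaken our condition. Section 4 concludes.

\section{TY inequality in spin systems}

\subsection{Basic formulation}\label{basic}

Let $\Lambda$ be a periodic hypercubic lattice of any dimension. Fix a direction $\mu$ in which its length $L$ is even. The spins take values in a $\sigma$-finite measure space, on which a compact group $G$ acts measurably and preserves the measure $d\phi$. We write $dg$ for the normalized Haar measure. The partition function is
\[
Z=\int\prod_{x\in\Lambda}d\phi_x\;e^{S}\in(0,\infty),\qquad
S=\sum_{y,\nu}A(\phi_y,\phi_{y+\hat\nu}),
\]
where $A$ is real and symmetric and $A(g\phi,g\phi')=A(\phi,\phi')$. Expectations are denoted by $\langle\cdots\rangle$.

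A \emph{wall} is the set of links joining two adjacent hyperplanes $x^\mu=\text{const}$. Let $Z(g)$ be the partition function with $A(\phi_y,g\phi_{y+\hat\mu})$ in place of $A(\phi_y,\phi_{y+\hat\mu})$ on a wall. By translation invariance the position of the wall is immaterial. The sensitivity of the system to twists is
\[
q=1-\int_G dg\,\frac{Z(g)}{Z}.
\]

Cut the lattice along the hyperplanes $x^\mu=0$ and $x^\mu=L/2$, and let $\xi=(a,b)$ be the spin configurations on these two hyperplanes. Let $\Lambda_+$ be the half $0\le x^\mu\le L/2$, and let $r$ be the reflection $x^\mu\to-x^\mu$. Then $S=S_++S_+\circ r$, where $S_+$ is the action of $\Lambda_+$ with the links inside the two hyperplanes counted with weight $\frac12$. For a square-integrable observable $X$ of $\Lambda_+$, put
\[
K_X(\xi)=Z^{-1/2}\int\prod_{0<x^\mu<L/2}d\phi_x\;Xe^{S_+},\qquad K=K_1 .
\]
Observables may have several components. We write $X\cdot Y=\sum_\alpha X_\alpha Y_\alpha$ and $\theta Y=\overline{Y\circ r}$. Integrating over the interiors of the two halves gives
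\begin{equation}\label{glue}
\langle X\cdot\theta Y\rangle=\int d\xi\;K_X\cdot\overline{K_Y}=(K_X,K_Y),
\end{equation}
the inner product of $L^2(d\xi)$. In particular $\|K\|=1$, and $K^2$ is the probability density of $\xi$. The Schwarz inequality in $L^2(d\xi)$ reads
\begin{equation}\label{RP}
|\langle X\cdot\theta Y\rangle|^2\le\langle X\cdot\theta X\rangle\,\langle Y\cdot\theta Y\rangle .
\end{equation}

Finally, set
\[
\tau_g(a,b)=(a,gb),\qquad P\psi=\int_Gdg\;\psi\circ\tau_g .
\]
Since $\tau_g$ preserves $d\xi$, the operator $P$ is the orthogonal projection of $L^2(d\xi)$ onto the $\tau$-invariant functions.

\begin{lem}\label{dist}
$q=\|K-PK\|^2$.
\end{lem}

\begin{proof}
Place the wall between $x^\mu=L/2-1$ and $x^\mu=L/2$. Replacing $b$ by $gb$ in $S_+$ twists the links of this wall and changes no other term. Hence $Z(g)/Z=(K\circ\tau_g,K)$. Averaging over $g$ gives $q=1-(PK,K)=\|K-PK\|^2$.
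\end{proof}

\subsection{The inequality and its proof}

Let $f=(f_\alpha)$ be a function of one spin, with complex components and Euclidean norm $|f|$, such that
\begin{equation}\label{hyp}
|f(g\phi)|=|f(\phi)|,\qquad \int_Gdg\,f(g\phi)=0\qquad\text{for all }g,\ \phi .
\end{equation}
Write $f_t=f(\phi_{t\hat\mu})$ and $\Gamma(n)=f_0\cdot\overline{f_n}$. We assume $0<\langle\Gamma(0)^2\rangle<\infty$, since otherwise there is nothing to bound, and put $\kappa=\langle\Gamma(0)^2\rangle/\langle\Gamma(0)\rangle^2$.

\begin{thm}[TY inequality for spin systems]\label{spin}
If $L=2^pn$ with an integer $p\ge1$, then
\begin{equation}\label{main}
\frac{|\langle\Gamma(n)\rangle|}{\langle\Gamma(0)\rangle}\le(4\kappa q)^{n/L}\le 2\,\kappa^{n/L}q^{n/L}.
\end{equation}
\end{thm}

\begin{proof}
Put $c(m)=|\langle\Gamma(m)\rangle|$. For $m\le L/2$, inequality (\ref{RP}) with $X=f_m$ and $Y=f_0$ says that $c(m)^2\le c(2m)\,c(0)$. Using this $p-1$ times,
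\begin{equation}\label{double}
\frac{c(n)}{c(0)}\le\left(\frac{c(L/2)}{c(0)}\right)^{2n/L}.
\end{equation}

Now $\Gamma=\Gamma(L/2)$ is a function of $\xi$, and $|\Gamma|\le h=|f_0|\,|f_{L/2}|$. By (\ref{hyp}), $h$ is $\tau$-invariant and $P\Gamma=0$. The invariance of $h$ gives
\[
\|h\,PK\|^2=\|P(hK)\|^2\le\|hK\|^2=\langle|f_0|^2|f_{L/2}|^2\rangle\le\langle\Gamma(0)^2\rangle ,
\]
the last step by the Schwarz inequality and translation invariance. In particular $\Gamma\,(PK)^2$ is integrable. Its integral is zero, because $PK$ is constant on each $\tau$-orbit and $\Gamma$ has mean zero there. Therefore, by Lemma \ref{dist},
\begin{align*}
c(L/2)&=\Big|\int d\xi\;\Gamma\,\big(K^2-(PK)^2\big)\Big|\\
&\le\|K-PK\|\;\|h(K+PK)\|\le2\sqrt{q\,\langle\Gamma(0)^2\rangle}.
\end{align*}
Insert this in (\ref{double}). The second inequality in (\ref{main}) holds because $n/L\le\frac12$.
\end{proof}

We add three comments.
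\begin{itemize}
\item The outer inequality in (\ref{main}) is Theorem 5 of \cite{K}. That theorem assumes the second condition in (\ref{hyp}) and the $G$-invariance of $f(\phi)\cdot\overline{f(\phi')}$, which gives our first condition on taking $\phi'=\phi$. Its prefactor $2$ is improved here to $4^{n/L}$.
\item The value $p=0$ must be excluded in both versions, since then the left side is $1$ while $q$ may vanish.
\item If $4$ divides $L$, then (\ref{main}) holds for every $1\le n\le L/2$. Indeed (\ref{RP}) with $X=f_i$ and $Y=f_j$ gives $c(i+j)^2\le c(2i)\,c(2j)$. Thus $j\mapsto c(2j)$ is log-convex, which gives (\ref{double}) for even $n$. The case of odd $n$ follows from $c(n)^2\le c(n-1)\,c(n+1)$.
\end{itemize}

\subsection{Demonstration in the 1D Ising model}

Take the periodic Ising chain with $G=Z_2$, $f(\sigma)=\sigma$ and $t=\tanh\beta>0$. Here $\kappa=1$ and
\[
q=\frac{t^L}{1+t^L},\qquad
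\langle\Gamma(L/2)\rangle=\frac{2t^{L/2}}{1+t^L}=\sqrt{4q(1-q)} .
\]
Letting $t\to0$ shows that the constant $4$ in (\ref{main}) cannot be lowered.

\section{Extension to LGT}

\subsection{Basic formulation}

Let the gauge group $G$ be compact, with a central element $z$ such that $z^N=1$, and put $\omega=e^{2\pi i/N}$. The link variables are integrated with Haar measure. The action is $S=\sum_pw(U_p)$, where $w$ is a real continuous class function with $w(U^{-1})=w(U)$. The setting of \cite{K} is $G=SU(N)$, $z=\omega\mathbf 1$ and $w(U)=(\beta/N)\,\mathrm{Re}\,\Tr U$.

Assume that the lengths $L_1$ and $L_2$ are even. The \emph{vortex} $\V$ is the stack of plaquettes
\[
U_p=U_{x,1}U_{x+\hat1,2}U_{x+\hat2,1}^{-1}U_{x,2}^{-1}\qquad\text{with }(x^1,x^2)=(L_1/2-1,\,L_2/2-1).
\]
Let $S_j$ be the action with $z^jU_p$ in place of $U_p$ on $\V$, and define
\[
\langle X\rangle^{[m]}=\frac1{NZ}\sum_{j=0}^{N-1}\omega^{jm}\int\prod_bdU_b\;Xe^{S_j},\qquad
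F_m=\langle1\rangle^{[m]},\qquad q=1-F_0 .
\]
Thus $F_m$ is the weight of electric flux $m$, denoted $\langle\mathcal F^{[m]}[\V]\rangle$ in \cite{K}. It does not depend on where the stack is placed.

We may cut the lattice as in section \ref{basic} in either direction $\mu=1,2$. Now $\xi$ consists of the links inside the two hyperplanes, and the plaquettes inside them have weight $\frac12$ in $S_+$. Formulas (\ref{glue}) and (\ref{RP}) are unchanged.

Each plaquette of $\V$ has one link in the hyperplane $x^\mu=L_\mu/2$. Let $\tau$ multiply these links by $z$ if $\mu=1$, and by $z^{-1}$ if $\mu=2$. This turns $U_p$ into $zU_p$ on $\V$. Any other plaquette of $\Lambda_+$ meets these links either not at all or twice with opposite orientations, so it is unchanged. The operators
\[
P_m\psi=\frac1N\sum_{j=0}^{N-1}\omega^{jm}\,\psi\circ\tau^j
\]
are mutually orthogonal projections whose sum is the identity.

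\begin{lem}\label{flux}
For $\mu=1$ or $2$, let $X$ be a bounded observable of $\Lambda_+$ that does not depend on the links changed by $\tau$. Then $\langle X\cdot\theta X\rangle^{[m]}=\|P_mK_X\|^2$.
\end{lem}

\begin{proof}
We have $S_j=S_+\circ\tau^j+S_+\circ r$. Hence $Z^{-1}\int X\cdot\theta X\,e^{S_j}=(K_X\circ\tau^j,K_X)$. Multiply by $\omega^{jm}/N$ and sum over $j$.
\end{proof}

Taking $X=1$ gives $q=\|K-P_0K\|^2$, and $0\le F_m\le q$ for $m\not\equiv0\pmod N$.

\subsection{TY inequality for Wilson loops}

Let $R$ be a unitary representation of dimension $d_R$ with $R(z)=\omega^k\mathbf 1$. For $SU(N)$, $k$ is the $N$-ality. Let $C$ be an $l_1\times l_2$ rectangle in an $x^1$-$x^2$ plane, and let $W_R(C)=d_R^{-1}\Tr R(\prod_{b\in C}U_b)$.

\begin{thm}[TY inequality for LGT]\label{gauge}
Let $L_\mu=2^{p_\mu}l_\mu$ with integers $p_1,p_2\ge1$, and put $s=l_1l_2/(L_1L_2)$. Then
\begin{equation}\label{g1}
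|\langle W_R(C)\rangle|\le\Big(\sqrt q+d_R\sqrt{F_k}\Big)^{2s}.
\end{equation}
If moreover $d_R<2^{1/(2s)}$, then
\begin{equation}\label{g2}
|\langle W_R(C)\rangle|\le F_k^{\,s}+q^{s},
\end{equation}
and the right side is at most $2q^s$ when $k\not\equiv0\pmod N$.
\end{thm}

\begin{proof}
All parallel transporters are taken in the representation $R$.

We first double the loop. Place a rectangle $C$ in $\Lambda_+$ with one side in the hyperplane $x^\mu=0$. Let $Y$ be the transporter along that side, and let $X$ be the transporter between the same endpoints along the other three sides. Regard both as vectors of matrix elements. Up to orientation, which only conjugates a Wilson loop,
\[
X\cdot\theta Y=d_RW_R(C),\qquad X\cdot\theta X=d_RW_R(C'),\qquad Y\cdot\theta Y=d_R,
\]
where $C'$ is $C$ doubled in direction $\mu$. So (\ref{RP}) gives $|\langle W_R(C)\rangle|^2\le\langle W_R(C')\rangle$. Doubling $p_1-1$ times in direction $1$ and $p_2$ times in direction $2$, we obtain
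\begin{equation}\label{gd}
|\langle W_R(C)\rangle|\le|\langle W\rangle|^{2s},\qquad
W=d_R^{-1}\Tr(V\Omega_1V^\dagger\Omega_0^\dagger).
\end{equation}
Here $W$ is the loop of size $(L_1/2)\times L_2$. The matrix $V$ is the transporter along the $x^1$-axis from $0$ to $L_1/2$. The matrices $\Omega_0$ and $\Omega_1$ are the Polyakov lines in direction $2$ based at its two ends.

Next cut in direction $1$. Since $|W|\le1$, we have $\|K_W\|\le\|K\|=1$. Hence
\begin{equation}\label{split}
|\langle W\rangle|=\big|(K_W,K-P_0K)+(P_0K_W,K)\big|\le\sqrt q+\|P_0K_W\| .
\end{equation}
Write $W=\gamma\cdot X$, where now
\[
X_{abce}=V_{ab}\overline{V_{ec}},\qquad
\gamma_{abce}=d_R^{-1}(\Omega_1)_{bc}\overline{(\Omega_0)_{ae}} .
\]
The vector $\gamma$ depends only on $\xi$, has length $1$, and satisfies $\gamma\circ\tau=\omega^k\gamma$. Therefore $P_0K_W=\gamma\cdot P_kK_X$. Also $X\cdot\theta X=|\Tr\Omega|^2$, where $\Omega$ is the Polyakov line along the whole $x^1$-axis. Lemma \ref{flux} gives
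\[
\|P_0K_W\|^2\le\|P_kK_X\|^2=\big\langle|\Tr\Omega|^2\big\rangle^{[k]}\le d_R^2F_k .
\]
The last inequality is Lemma \ref{flux} again, with the cut in direction $2$. It is applied to the real observable $(d_R^2-|\Tr\Omega|^2)^{1/2}$, which depends only on links in the hyperplane $x^2=0$. Together with (\ref{gd}) and (\ref{split}), this proves (\ref{g1}).

If $k\equiv0$, the right side of (\ref{g2}) is at least $1$ and there is nothing to prove. Otherwise $F_k\le q$. The number $M=1/(2s)$ is an integer, and $d_R\le2^M-1$. The binomial theorem gives
\[
(q^s+F_k^{\,s})^M\ge\sqrt q+(2^M-1)\sqrt{F_k}\ge\sqrt q+d_R\sqrt{F_k},
\]
so (\ref{g2}) follows from (\ref{g1}).
\end{proof}

Inequality (\ref{g2}) is the one stated in Theorem 2 of \cite{K}, where no condition on $d_R$ appears. Since $s\le\frac14$, our condition always holds when $d_R\le3$. This covers the original $SU(2)$ inequality and the fundamental representation of $SU(3)$. For any other $R$ it holds once $L_1L_2>2\,l_1l_2\log_2d_R$. Thus every consequence obtained by letting the lattice grow around a fixed loop, including 't~Hooft's criterion for the area law, is retained.

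\subsection{Demonstration in 2D LGT}

We now show that the condition on $d_R$ is sharp. The example uses twist-eating configurations \cite{AF,GJK}, which absorb a twist at no cost in action.

Take a two-dimensional lattice and a loop as in Theorem \ref{gauge}, and put $M=1/(2s)$. Let $G$ be the finite subgroup of $SU(2^M)$ consisting of the products of Pauli matrices
\[
\pm\,\sigma_x^{a_1}\sigma_z^{b_1}\otimes\cdots\otimes\sigma_x^{a_M}\sigma_z^{b_M},\qquad a_i,b_i\in\{0,1\}.
\]
Take $z=-\mathbf 1$, $N=2$ and $w(U)=\beta\,\Tr U$. Let $R$ be the defining representation, so that $k=1$ and $d_R=2^M$. This is the first dimension excluded by the theorem.

As $\beta\to\infty$, only configurations that maximize every plaquette term survive, and so $\langle W_R(C)\rangle\to1$. Modulo gauge transformations equal to $\mathbf 1$ at the origin, which act freely, these configurations are labeled by their two holonomies around the torus. The holonomies form an arbitrary commuting pair when there is no twist, and an arbitrary anticommuting pair when there is one.

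The elements $\pm\mathbf 1$ make up a fraction $4^{-M}$ of $G$. Every other element commutes with half of $G$ and anticommutes with the other half. The ratio of the twisted to the untwisted partition function therefore tends to $(4^M-1)/(4^M+1)$. Consequently
\[
F_1=q\to\frac1{4^M+1},\qquad F_1^{\,s}+q^s\to\frac{2}{(4^M+1)^{1/(2M)}}<1 .
\]
Hence (\ref{g2}) fails for all sufficiently large $\beta$.

The argument for Theorem 2 of \cite{K} uses only reflection positivity, unitarity and the center symmetry, so it would apply to this model as well. Its gap is the last step, where the loop is discarded once it has reached the size $L_1\times L_2$. That loop is the normalized trace of the commutator of two Polyakov lines. It is not identically $1$, and the flux operator multiplying it is not pointwise nonnegative. In our example the expectation of their product tends to $1-(4^M+1)^{-1}$, whereas the step would bound it by $q$.

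The example does not disprove (\ref{g2}) for the group $SU(N)$ with the Wilson action. We have not settled that case when $d_R\ge2^{1/(2s)}$. A proof there would have to use some further property of the group or the action.

\section{Conclusion}

The sensitivity $q$ of a system to twists is the squared distance from the partition function of half the lattice to its group average. This identity and the Schwarz inequality prove the TY inequality for general classical spin systems at full strength, with the optimal constant $4$ in (\ref{main}). In LGT they give the bound (\ref{g1}) for every representation. They also give the traditional form (\ref{g2}) whenever $d_R<2^{1/(2s)}$, and this threshold is the best possible for general compact gauge groups.

\end{document}
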